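\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Three strongly connected orientations suffice to flip every edge:\\
a proof of the H\"orsch--Szigeti conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge of a strongly connected orientation can be flipped without losing strong connectivity exactly when it can be deleted without losing it.
The Frank number of a $3$-edge-connected graph is the least number of orientations needed so that each edge has this property in one of them.
H\"orsch and Szigeti conjectured that the Frank number never exceeds three. They proved an upper bound of seven, which was later lowered to five and then to four.
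We prove the conjecture. The bound is attained by the Petersen graph.
The three orientations can be computed in polynomial time, and their behavior at a vertex of degree three can be prescribed.
\end{abstract}

\section{Introduction}

Two classical theorems describe how much connectivity survives when the edges of a graph are given directions.
By Robbins~\cite{Robbins}, $2$-edge-connectivity is necessary and sufficient for a strongly connected orientation.
By Nash-Williams~\cite{NW}, $2k$-edge-connectivity is necessary and sufficient for a $k$-edge-connected orientation.
Neither theorem gains anything from an additional odd unit of edge-connectivity.

This paper is about what the third unit provides.
Call an edge $e$ of a strongly connected orientation $D$ \emph{deletable} if $D-e$ is still strongly connected.
These are also the edges that can be \emph{flipped}, that is, reversed, with strong connectivity preserved.
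Nash-Williams' theorem says that one orientation can make all edges deletable if and only if the graph is $4$-edge-connected.
In a $3$-edge-connected graph, Robbins' theorem makes any single edge deletable, but different edges may call for different orientations.

Following a question of Frank, H\"orsch and Szigeti~\cite{HS} defined the \emph{Frank number} of a $3$-edge-connected graph as the least number of strongly connected orientations such that every edge is deletable in at least one of them.
They showed that the Petersen graph has Frank number three, and conjectured that no graph has a larger one.
The best general bound we are aware of is four, due to Goedgebeur, M\'a\v{c}ajov\'a, and Renders~\cite{GMR}.

We settle the conjecture.

\begin{theorem}
\label{thm:main}
Every $3$-edge-connected graph has strongly connected orientations $D_1,D_2,D_3$ such that each edge is deletable in at least one of them.
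Such orientations can be computed in polynomial time.
\end{theorem}

We point out two consequences.
First, the possible Frank numbers are now determined: the number is one for $4$-edge-connected graphs, and two or three for all other $3$-edge-connected graphs.
In particular, it can be computed within an additive error of one in polynomial time.

The second consequence concerns the \emph{edge-flip graph} of a $2$-edge-connected graph $G$.
Its vertices are the strongly connected orientations of $G$, and adjacency means differing in one edge.
An edge in a $2$-edge-cut of $G$ can never be flipped.
All the other edges are flipped within the neighborhoods of just three vertices of the edge-flip graph.

\begin{theorem}
\label{thm:flip}
Every $2$-edge-connected graph has three strongly connected orientations such that each edge lying in no $2$-edge-cut can be flipped in at least one of them with strong connectivity preserved.
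\end{theorem}

One step of our approach resembles the method of Ito et al.~\cite{Ito}.
They improve an orientation by flips that are \emph{safe}, in the sense that nothing gained earlier is lost. The only obstacles are the cuts with the fewest leaving edges.
The quantity they protect is the edge-connectivity. We protect the property that three orientations together make every edge deletable.
We construct orientations that come with directed cycles whose flips are safe in this sense.
These flips give enough freedom to make the orientations on the two sides of a $3$-edge-cut agree.

\subsection*{Related Work}

H\"orsch and Szigeti~\cite{HS} bounded the Frank number by seven, and by five under the Berge--Fulkerson conjecture.
They obtained the bound three for $3$-edge-colorable cubic graphs and for essentially $4$-edge-connected graphs, those in which every $3$-edge-cut isolates a vertex.
Thus the difficulty of their conjecture lies in the remaining $3$-edge-cuts.
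They also showed that it is NP-complete to decide whether a given set of edges can be made deletable by one orientation.

Bar\'at and Bl\'azsik found infinitely many graphs of Frank number three~\cite{BBquest} and improved the general bound to five~\cite{BBfive}.
The work closest to ours is that of Goedgebeur, M\'a\v{c}ajov\'a, and Renders~\cite{GMR}.
They observed that an edge of value one in a nowhere-zero integer flow is deletable. They then derived four suitable flows from Seymour's $6$-flow theorem~\cite{Seymour}.
We use their observation, and we also start from Seymour's theorem, in the rooted form of DeVos and Nurse~\cite{DN}.
What is new here is a choice of three flows for which edges of value two can be used as well, together with the control at a vertex that permits induction over $3$-edge-cuts.

The edge-flip graph of the strongly connected orientations of a $3$-edge-connected graph is connected, as shown by Greene and Zaslavsky~\cite{GZ} and by Fukuda, Prodon, and Sakuma~\cite{FPS}.
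Ito et al.~\cite{Ito} extended the study of edge flips to higher edge-connectivity and reproved Nash-Williams' theorem in this way; see also~\cite{Sharp}.
Recent work on $k$-edge-connected orientations includes their approximate counting~\cite{CL} and their existence in infinite graphs~\cite{AMM}.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes the terminology.
Section~\ref{sec:flip} derives Theorem~\ref{thm:flip} from Theorem~\ref{thm:main}.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and includes proofs of the known results on flows that it needs.
Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Undirected Graphs}

Graphs are finite and loopless. Parallel edges are allowed, and two parallel edges form a cycle.
Let $G=(V,E)$ be a graph.
For a non-empty $X\subsetneq V$, the \emph{cut} $E_G(X)$ consists of the edges with exactly one endpoint in $X$.
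It is a \emph{$k$-edge-cut} if it has $k$ edges, and it is \emph{trivial} if $X$ or $V-X$ is a single vertex.
The graph is \emph{$k$-edge-connected} if all its cuts have at least $k$ edges. This holds vacuously when $|V|=1$.

We write $G/X$ for the graph obtained by merging $X$ into one vertex and discarding the edges inside $X$. The other edges keep their names.
Every cut of $G/X$ is a cut of $G$, so this operation preserves $k$-edge-connectivity.
We use the same notation for directed graphs.

A set of edges is \emph{even} if every vertex is incident with an even number of its members.
An even set can be partitioned into cycles.

\subsection{Directed Graphs}

For an orientation $D$ of $G$, let $\Delta^+_D(X)$ and $\Delta^-_D(X)$ be the sets of edges leaving and entering $X$.
The orientation is strongly connected if and only if $\Delta^+_D(X)\neq\emptyset$ for all non-empty $X\subsetneq V$.
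Suppose that this is so.
Deleting an edge $e$ destroys strong connectivity if and only if $\Delta^+_D(X)=\{e\}$ for some $X$.
In that case, flipping $e$ destroys it too. Otherwise $D-e$ is strongly connected, and the direction of $e$ is irrelevant.
Hence deletable edges and flippable edges coincide.

In a strongly connected orientation, two edges of a $3$-edge-cut cross it in one direction and the third crosses it in the other.
We call the third one the \emph{lone edge} of the cut.
A lone edge is never deletable. It determines the directions of the three edges up to reversing all of them.
The lone edge \emph{at} a vertex $v$ of degree three is the lone edge of $E_G(\{v\})$.
Reversing an entire orientation changes neither its lone edges nor its deletable edges.

\subsection{Flows}

Give each edge a \emph{reference direction}.
A function $f$ from $E$ to $\ZZ$ or $\ZZ_3$ is a \emph{flow} if the net outflow at every vertex is zero.
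We may change the reference direction of an edge, provided that we negate its value in all flows.

A \emph{unit flow on} an even set $K$ is an integer flow with values $\pm1$ on $K$ and $0$ elsewhere.
We obtain one by partitioning $K$ into cycles and sending one unit around each.
For any integer flow, the edges of odd value form an even set.

Let $f$ be an integer flow that is \emph{nowhere-zero}, that is, $f(e)\neq0$ for all $e$.
The orientation $D(f)$ gives $e$ its reference direction if $f(e)>0$, and the opposite direction otherwise.
For every $X\subseteq V$,
\begin{equation}
\label{eq:cut}
\sum_{e\in\Delta^+_{D(f)}(X)}|f(e)|=\sum_{e\in\Delta^-_{D(f)}(X)}|f(e)|.
\end{equation}

\section{Proof of Theorem~\ref{thm:flip}}
\label{sec:flip}

We assume Theorem~\ref{thm:main} and use induction on the number of vertices of $G$.
If $G$ has no $2$-edge-cut, then Theorem~\ref{thm:main} applies.
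Otherwise, let $E_G(X)=\{e,e'\}$, let $u$ and $v$ be the endpoints of $e$, and put $G'=G/\{u,v\}$.
The only edges lost are $e$ and, if it is parallel to $e$, the edge $e'$.

Take orientations $D'_1,D'_2,D'_3$ of $G'$ by induction.
Extend $D'_i$ to an orientation $D_i$ of $G$ in which $e$ and $e'$ cross $E_G(X)$ in opposite directions.
Let $H$ be either $D_i$ or $D_i-a$ for an edge $a\notin\{e,e'\}$.
We claim that $H$ is strongly connected whenever $H/\{u,v\}$ is.

It suffices to find a directed cycle of $H$ through $e$, since $u$ and $v$ then reach each other.
If $e'$ is parallel to $e$, the two edges form such a cycle.
Otherwise, take a directed cycle of $H/\{u,v\}$ through $e'$.
In $H$, its edges form either a directed cycle or a directed path with ends $u$ and $v$.
They cross $E_G(X)$ exactly once, so they form a path, which crosses the cut in the direction of $e'$.
The edge $e$ closes this path into a directed cycle, and the claim follows.

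By the claim, each $D_i$ is strongly connected.
An edge $a$ that lies in no $2$-edge-cut of $G$ is an edge of $G'$ that lies in no $2$-edge-cut of $G'$.
It is therefore deletable in some $D'_i$, and by the claim it is deletable in $D_i$.
\qed

\section{Proof of the Main Theorem (Theorem~\ref{thm:main})}
\label{sec:main}

A \emph{covering triple} of $G$ is a triple $(D_1,D_2,D_3)$ of strongly connected orientations such that every edge is deletable in at least one of them.

Let $r$ be a vertex of degree three.
A \emph{pattern at $r$} is a pair of maps
\[
\ell\colon\{1,2,3\}\to E_G(\{r\}),\qquad c\colon E_G(\{r\})\to\{1,2,3\}
\]
such that $\ell(c(e))\neq e$ for every edge $e$ at $r$.
A covering triple \emph{realizes} the pattern if
\begin{itemize}
\item $\ell(i)$ is the lone edge at $r$ in $D_i$ for each $i$, and
\item each edge $e$ at $r$ is deletable in $D_{c(e)}$.
\end{itemize}
The condition $\ell(c(e))\neq e$ is necessary for this, because lone edges are not deletable.
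We show that it is sufficient.

\begin{theorem}
\label{thm:pattern}
Every $3$-edge-connected graph $G$ has a covering triple.
If a vertex $r$ of degree three and a pattern at $r$ are given, then the triple can be chosen to realize the pattern.
In both cases, it can be computed in polynomial time.
\end{theorem}

This contains Theorem~\ref{thm:main}, and the rest of the section is devoted to its proof.

\subsection{Proof Outline}

If $G$ has a non-trivial $3$-edge-cut, we contract each side in turn.
A covering triple of the first smaller graph leaves a pattern on the cut. We realize this pattern in the second smaller graph and combine the two triples.
So the main task is to realize every pattern when all $3$-edge-cuts are trivial.

In that case, we define the orientations by three nowhere-zero flows.
Every edge has absolute value one in some flow, or absolute value two in all three.
An edge of the first kind is deletable.
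An edge of the second kind can be obstructed only at one of its endpoints, and each endpoint obstructs it in at most one orientation.
Since there are two endpoints and three orientations, it is deletable in one of them.
Finally, safe flips in the second and third orientations produce the required lone edges at $r$.

Section~\ref{sec:basic} gives two criteria for deletability, and Section~\ref{sec:safe} introduces the flows and the safe flips.
The algorithm is stated in Section~\ref{sec:algorithm} and verified in Section~\ref{sec:validity}.
The lemma that supplies its initial flows is proved in Section~\ref{sec:base}.

\subsection{Basic Properties}
\label{sec:basic}

Part~(2) of the first lemma is the observation from~\cite{GMR} mentioned above.

\begin{lemma}
\label{lem:flow}
Let $f$ be a nowhere-zero integer flow in a $3$-edge-connected graph.
Then $D(f)$ is strongly connected and has the following properties.
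\begin{enumerate}
\item[(1)] The lone edge of a $3$-edge-cut is its edge with the largest value of $|f|$.
\item[(2)] If $|f(e)|=1$, then $e$ is deletable.
\item[(3)] If $|f(e)|=2$ and $e$ is not deletable, then there is a $3$-edge-cut $\{e,a,b\}$ with $|f(a)|=|f(b)|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:cut}, every cut has edges in both directions, so $D(f)$ is strongly connected.
In a $3$-edge-cut, the absolute value on the lone edge is the sum of the other two absolute values. This gives~(1).

Suppose that $e$ is not deletable, and let $\Delta^+_{D(f)}(X)=\{e\}$.
At least two edges enter $X$. Their absolute values are positive integers with sum $|f(e)|$.
Thus $|f(e)|\geq2$. If equality holds, then exactly two edges enter $X$, each with absolute value one.
\end{proof}

\begin{lemma}
\label{lem:glue}
Let $E_G(X)$ be a $3$-edge-cut, and let $D$ be an orientation of $G$ such that $D/X$ and $D/(V-X)$ are strongly connected.
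Then $D$ is strongly connected.
Moreover, an edge is deletable in $D$ if it is deletable in each of $D/X$ and $D/(V-X)$ that contains it.
\end{lemma}

\begin{proof}
The cut has edges in both directions.
By exchanging $X$ and $V-X$ if necessary, we may assume that exactly one edge $(u,v)$ leaves $X$.
Let $H$ be either $D$ or $D-e$, where $e$ is an edge as in the second assertion.
Then $H/X$ and $H/(V-X)$ are strongly connected. In particular, $H$ contains $(u,v)$.

Since $H/(V-X)$ is strongly connected, each vertex of $X$ reaches $u$ in $H$ and is reached from some vertex of $V-X$.
Since $H/X$ is strongly connected, each vertex of $V-X$ is reached from $v$ in $H$ and reaches some vertex of $X$.
Hence every vertex reaches $u$, and every vertex is reached from $v$.
With the edge $(u,v)$, this shows that $H$ is strongly connected.
\end{proof}

\subsection{Three Flows and Safe Flips}
\label{sec:safe}

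A \emph{base pair} is a pair $(g,h)$ of integer flows such that every edge $e$ satisfies
\[
|g(e)|\leq1,\qquad |h(e)|\leq2,\qquad (g(e),h(e))\neq(0,0).
\]
Given a base pair, we reverse the reference directions of the edges with $g(e)=-1$, so that $g$ takes only the values $0$ and $1$.
Define
\[
F=\{e\mid g(e)=1\},\qquad
K_2=\{e\mid h(e)+g(e)\text{ is odd}\},\qquad
K_3=\{e\mid h(e)\text{ is odd}\}.
\]
All three sets are even.
Choose any unit flows $\kappa_2$ on $K_2$ and $\kappa_3$ on $K_3$, and put
\begin{equation}
\label{eq:flows}
f_1=h+3g,\qquad f_2=h+3\kappa_2,\qquad f_3=h-g+3\kappa_3.
\end{equation}

\begin{lemma}
\label{lem:nonzero}
The flows $f_1,f_2,f_3$ are nowhere-zero.
The flow $f_1$ is positive on $F$.
The flows $f_2$ and $f_3$ are odd on $F$ and even outside $F$.
\end{lemma}

\begin{proof}
On $F$, we have $f_1\geq-2+3=1$.
Modulo $2$, we have $\kappa_2\equiv h+g$ and $\kappa_3\equiv h$, so $f_2\equiv f_3\equiv g$.
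Thus none of the three flows vanishes on an edge of $F$.
For $e\notin F$, each $f_i(e)$ is congruent modulo $3$ to $h(e)\in\{\pm1,\pm2\}$, and so is non-zero.
\end{proof}

Let $i\in\{2,3\}$.
On $K_i$, we have $|f_i-3\kappa_i|\leq2$, so $f_i$ has the sign of $\kappa_i$.
Therefore $K_i$ is a union of edge-disjoint directed cycles of $D(f_i)$.
Replacing $\kappa_i$ by $-\kappa_i$ flips these cycles and leaves all other values of $f_i$ unchanged.
We call this operation the \emph{safe flip of $K_i$}.
The name is justified by Lemma~\ref{lem:cover} below, which holds for every choice of $\kappa_2$ and $\kappa_3$.

\subsection{Our Algorithm}
\label{sec:algorithm}

The algorithm obtains its base pairs from the next lemma, proved in Section~\ref{sec:base}.
When three edges $p,q,m$ have been named, we write $[f]$ for the vector $(f(p),f(q),f(m))$.

\begin{lemma}
\label{lem:base}
A base pair of a $3$-edge-connected graph can be computed in polynomial time.
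Suppose further that $r$ is a vertex of degree three with edges $p,q,m$, where the reference directions of $p$ and $m$ enter $r$ and that of $q$ leaves $r$.
Then we may require that $[g]=(1,1,0)$, and that $[h]$ equals whichever of $(0,1,1)$ and $(-2,-1,1)$ we choose.
\end{lemma}

The input is a $3$-edge-connected graph $G$, possibly with a vertex $r$ and a pattern $(\ell,c)$ at $r$.

\bigskip
\noindent
\textbf{Case 1: all $3$-edge-cuts of $G$ are trivial.}

If no pattern is given, take any base pair, form the flows~\eqref{eq:flows}, and return $(D(f_1),D(f_2),D(f_3))$.

Suppose that a pattern is given.
We may permute the indices $1,2,3$, as long as we undo the permutation in the output.
We claim that the indices can be permuted, and the edges at $r$ named $p,q,m$, so that
\begin{equation}
\label{eq:normal}
\begin{aligned}
&c(m)=1, &\quad& c(q)=2, &\quad& c(p)\in\{1,3\},\\
&\ell(1)=q, && \ell(2)\in\{p,m\}, && \ell(3)\in\{q,m\}.
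\end{aligned}
\end{equation}
Indeed, $c$ is not constant, since $c(\ell(i))\neq i$ for each $i$. This leaves two possibilities.
\begin{itemize}
\item The map $c$ is a bijection.
Let $m$ be the edge with $c(m)=1$, let $q=\ell(1)$, and let $p$ be the third edge.
Exchange the indices $2$ and $3$ if necessary, so that $c(q)=2$ and $c(p)=3$.
Then $\ell(2)\neq q$ and $\ell(3)\neq p$.
\item The map $c$ takes exactly two values.
Permute the indices so that two edges have value $1$ and the remaining edge, called $q$, has value $2$.
Then $\ell(1)=q$ and $\ell(2)\neq q$.
Name the first two edges $p$ and $m$ in such a way that $\ell(3)\neq p$.
\end{itemize}

Choose the reference directions of $p,q,m$ as in Lemma~\ref{lem:base}, and take a base pair with $[g]=(1,1,0)$ and
\[
[h]=\begin{cases}(0,1,1)&\text{if }c(p)=3,\\ (-2,-1,1)&\text{if }c(p)=1.\end{cases}
\]
Form the flows~\eqref{eq:flows}.
For $i=2,3$, perform the safe flip of $K_i$ if the lone edge at $r$ in $D(f_i)$ is not $\ell(i)$.
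Return the three resulting orientations.

\bigskip
\noindent
\textbf{Case 2: $G$ has a non-trivial $3$-edge-cut $E_G(X)$.}

If $r$ is given, choose the side $X$ so that $r\notin X$.
Let $G'=G/X$ and $G''=G/(V-X)$. Let $y$ be the vertex of $G''$ that replaces $V-X$, so that the edges at $y$ are the three edges of $E_G(X)$.
\begin{enumerate}
\item Recursively compute a covering triple $(D'_1,D'_2,D'_3)$ of $G'$ that realizes $(\ell,c)$, if this pattern is given.
\item Let $\ell''(i)$ be the lone edge of $E_G(X)$ in $D'_i$.
For each $e\in E_G(X)$, let $c''(e)$ be an index $i$ such that $e$ is deletable in $D'_i$.
If $e$ is incident with $r$, take $c''(e)=c(e)$.
\item Recursively compute a covering triple $(D''_1,D''_2,D''_3)$ of $G''$ that realizes $(\ell'',c'')$ at $y$.
\item For each $i$, reverse all of $D''_i$ if necessary, so that it agrees with $D'_i$ on $E_G(X)$.
Let $D_i$ be the orientation of $G$ that agrees with both, and return $(D_1,D_2,D_3)$.
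\end{enumerate}

\subsection{Validity of the Algorithm}
\label{sec:validity}

The next two lemmas deal with Case~1.

\begin{lemma}
\label{lem:cover}
Let $G$ be a $3$-edge-connected graph whose $3$-edge-cuts are all trivial.
For every base pair and every choice of $\kappa_2$ and $\kappa_3$, the triple $(D(f_1),D(f_2),D(f_3))$ is a covering triple.
\end{lemma}

\begin{proof}
The orientations are strongly connected by Lemmas~\ref{lem:flow} and~\ref{lem:nonzero}.
In each of the following situations, an edge $e$ is deletable in one of them by Lemma~\ref{lem:flow}(2).
\begin{itemize}
\item If $e\in F$ and $h(e)=-2$, then $f_1(e)=1$.
\item If $e\in F$ and $h(e)=\pm1$, then $e\notin K_2$, so $f_2(e)=\pm1$.
\item If $e\in F$ and $h(e)\in\{0,2\}$, then $e\notin K_3$, so $f_3(e)=h(e)-1=\pm1$.
\item If $e\notin F$ and $h(e)=\pm1$, then $f_1(e)=\pm1$.
\end{itemize}

It remains to consider an edge $e\notin F$ with $h(e)=\pm2$.
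It lies in neither $K_2$ nor $K_3$, so $|f_i(e)|=2$ for all $i$.
Suppose for a contradiction that $e$ is deletable in none of the three orientations.
We apply Lemma~\ref{lem:flow}(3) and recall that all $3$-edge-cuts are trivial.
For each $i$, we obtain an endpoint $v_i$ of $e$ that has degree three, and whose other two edges have $|f_i|=1$.
We show that $v_1,v_2,v_3$ are distinct, which is impossible for endpoints of one edge.

Let $v\in\{v_2,v_3\}$, and let $a$ and $b$ be the edges at $v$ other than $e$.
They have odd values in $f_2$ or in $f_3$, so $a,b\in F$ by Lemma~\ref{lem:nonzero}.
Since $g(a)=g(b)=1$ and $g(e)=0$, the reference direction of one of $a,b$ enters $v$ and that of the other leaves $v$.
Conservation at $v$ now gives
\begin{equation}
\label{eq:diff}
|f_i(a)-f_i(b)|=|f_i(e)|=2\qquad\text{for }i=1,2,3.
\end{equation}

If $v=v_1$, then $f_1(a)=f_1(b)=1$, because $f_1$ is positive on $F$. This contradicts~\eqref{eq:diff}.
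Thus $v_1\notin\{v_2,v_3\}$.

If $v=v_2=v_3$, then~\eqref{eq:diff} yields $\{f_2(a),f_2(b)\}=\{1,-1\}$, say $f_2(a)=1$.
By~\eqref{eq:flows},
\[
f_3(a)\equiv f_2(a)-g(a)\equiv0\pmod 3,
\]
which contradicts $|f_3(a)|=1$.
Thus $v_2\neq v_3$.
\end{proof}

\begin{lemma}
\label{lem:realize}
If a pattern is given in Case~1, then the returned triple realizes it.
\end{lemma}

\begin{proof}
For both choices of $[h]$, the edges of $K_2$ at $r$ are $p$ and $m$, and those of $K_3$ are $q$ and $m$.
Every flow $f$ satisfies $f(p)+f(m)=f(q)$. Hence
\[
[\kappa_2]=(\varepsilon_2,0,-\varepsilon_2),\qquad [\kappa_3]=(0,\varepsilon_3,\varepsilon_3)
\]
for some $\varepsilon_2,\varepsilon_3\in\{1,-1\}$.
The safe flip of $K_i$ negates $\varepsilon_i$.
The table lists the values of the flows~\eqref{eq:flows} at $r$, together with the lone edges given by Lemma~\ref{lem:flow}(1).
\[
\renewcommand{\arraystretch}{1.2}
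\begin{array}{l|cc|cc}
 & \multicolumn{2}{c|}{c(p)=3,\ \ [h]=(0,1,1)} & \multicolumn{2}{c}{c(p)=1,\ \ [h]=(-2,-1,1)}\\
 & \text{values} & \text{lone edge} & \text{values} & \text{lone edge}\\ \hline
f_1 & (3,4,1) & q & (1,2,1) & q\\ \hline
f_2,\ \varepsilon_2=1 & (3,1,-2) & p & (1,-1,-2) & m\\
f_2,\ \varepsilon_2=-1 & (-3,1,4) & m & (-5,-1,4) & p\\ \hline
f_3,\ \varepsilon_3=1 & (-1,3,4) & m & (-3,1,4) & m\\
f_3,\ \varepsilon_3=-1 & (-1,-3,-2) & q & (-3,-5,-2) & q
\end{array}
\]

The lone edge in $D(f_1)$ is $q$.
The safe flip of $K_2$ switches the lone edge in $D(f_2)$ between $p$ and $m$.
The safe flip of $K_3$ switches the lone edge in $D(f_3)$ between $q$ and $m$.
By~\eqref{eq:normal}, the algorithm therefore ends with the lone edges $\ell(1),\ell(2),\ell(3)$.

The table also shows that $|f_1(m)|=|f_2(q)|=|f_{c(p)}(p)|=1$ for all signs.
By Lemma~\ref{lem:flow}(2), each edge $e$ at $r$ is deletable in $D(f_{c(e)})$.
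\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
We show by induction on $|V|$ that the algorithm is correct.
Case~1 is covered by Lemmas~\ref{lem:cover} and~\ref{lem:realize}.

Consider Case~2.
The graphs $G'$ and $G''$ are $3$-edge-connected. They have fewer vertices than $G$, because the cut is non-trivial.
If $r$ is given, it has the same three edges in $G'$ as in $G$. So Step~1 succeeds.
The pair $(\ell'',c'')$ of Step~2 is a pattern, because a lone edge of $D'_i$ is not deletable in $D'_i$. So Step~3 succeeds.
Step~4 is possible because $E_G(X)$ has the same lone edge in $D'_i$ and $D''_i$.

By Lemma~\ref{lem:glue}, each $D_i$ is strongly connected.
An edge outside $E_G(X)$ belongs to just one of $G'$ and $G''$. It is deletable in a member of the triple of that graph, and hence in some $D_i$ by the same lemma.
An edge $e\in E_G(X)$ is deletable in both $D'_i$ and $D''_i$ for $i=c''(e)$, and hence in $D_i$.
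Thus $(D_1,D_2,D_3)$ is a covering triple.

If a pattern at $r$ is given, then the edges at $r$ have the same directions in $D_i$ as in $D'_i$, so $\ell(i)$ is the lone edge.
Each edge $e$ at $r$ is deletable in $D'_{c(e)}$. If it lies in $E_G(X)$, it is also deletable in $D''_{c(e)}$, by the choice $c''(e)=c(e)$.
Lemma~\ref{lem:glue} shows that it is deletable in $D_{c(e)}$, so the pattern is realized.

We turn to the running time.
A non-trivial $3$-edge-cut can be found by trying all triples of edges.
In Case~2, we have $(|V(G')|-2)+(|V(G'')|-2)=|V|-2$, and both summands are positive.
Hence there are $O(|V|)$ recursive calls in total.
Each takes polynomial time by Lemma~\ref{lem:base}.
\end{proof}

\subsection{Construction of a Base Pair (Proof of Lemma~\ref{lem:base})}
\label{sec:base}

We first construct $h$ modulo $3$ and then pass to the integers.
Lemmas~\ref{lem:seymour} and~\ref{lem:lift} are known. We prove them to keep the argument and the algorithm self-contained.

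\subsubsection{A Flow Modulo Three}

We use the following \emph{completion step}.
Let $Z$ be a connected subgraph of $G$. Suppose that the edges outside $Z$ have values in $\ZZ_3$, and that the net outflow is zero at every vertex outside $Z$.
Then these values extend to a flow.
To see this, take a spanning tree of $Z$ and put $0$ on the other edges of $Z$.
Repeatedly remove a leaf of the tree, choosing the value of its tree edge so that its net outflow becomes zero.
The last vertex is balanced as well, since all net outflows sum to zero.

The next lemma is Seymour's theorem~\cite{Seymour} in the rooted form of DeVos and Nurse~\cite{DN}, and the proof follows their arguments.

\begin{lemma}
\label{lem:seymour}
Let $G$ be $3$-edge-connected and let $u\in V$.
In polynomial time, we can find an even set $F$ with no edge at $u$, and a $\ZZ_3$-flow $\varphi$ that is non-zero on every edge outside $F$.
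\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial.
Delete all bridges of $G-u$ from $G-u$.
The resulting components are $2$-edge-connected, and the bridges join them in the manner of a forest.
So some component $L$ is incident with at most one bridge.
Since $|E_G(V(L))|\geq3$, there are two distinct edges $e_1$ and $e_2$ joining $u$ to vertices $x_1$ and $x_2$ of $L$.

If $x_1=x_2$, let $Z$ consist of this vertex alone.
Otherwise, let $Z$ be the union of two edge-disjoint $(x_1,x_2)$-paths in $L$.
In both cases, $Z$ is connected and $E(Z)$ is even.
Put $U=V(Z)\cup\{u\}$.
Apply the induction hypothesis to $G/U$ and the merged vertex, obtaining $F'$ and $\varphi'$.
No edge of $F'$ has an endpoint in $U$. Hence $F=F'\cup E(Z)$ is even in $G$ and has no edge at $u$.

Let $\varphi=\varphi'$ on the edges of $G/U$.
Give the value $1$ to all edges inside $U$ other than $e_1$, $e_2$, and those of $Z$.
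Every element of $\ZZ_3$ is a sum of two non-zero elements, so we can give $e_1$ and $e_2$ non-zero values that make the net outflow at $u$ zero.
The completion step on $Z$ yields the required flow.
\end{proof}

\subsubsection{Lifting by Path Flips}

The next lemma goes back to Tutte~\cite{Tutte}.

\begin{lemma}
\label{lem:lift}
Given a $\ZZ_3$-flow $\varphi$, we can find in polynomial time an integer flow $h$ with $h\equiv\varphi\pmod3$ and $|h|\leq2$.
For one edge $e_0$ with $\varphi(e_0)\neq0$, we may prescribe which of its two possible values $h(e_0)$ takes.
\end{lemma}

\begin{proof}
Start with any function $h\colon E\to\{0,\pm1,\pm2\}$ congruent to $\varphi$.
Its net outflows are multiples of $3$.
Let $D$ consist of the edges with $h(e)\neq0$, directed according to the sign of $h$.
Whenever we flip an edge $e$ of $D$, we replace its absolute value by $3-|h(e)|$.
This preserves the residue of $h(e)$ and the bound $|h(e)|\leq2$.

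Suppose that a vertex $s$ has positive net outflow.
No edge of $D$ leaves the set of vertices reachable from $s$, so this set contains a vertex $t$ of negative net outflow.
Flipping a directed $(s,t)$-path lowers the net outflow at $s$ by $3$, raises that at $t$ by $3$, and changes no other.
Thus the sum of the absolute net outflows, initially at most $4|E|$, drops by $6$.
After $O(|E|)$ such steps, $h$ is a flow.

The edge $e_0$ now lies on a directed cycle of $D$. Otherwise, the set reachable from its head would have positive inflow and no outflow.
Flipping this cycle keeps $h$ a flow and gives $h(e_0)$ its other possible value.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:base}}

For the first assertion, take $F$ and $\varphi$ from Lemma~\ref{lem:seymour}.
A unit flow $g$ on $F$ and a flow $h$ from Lemma~\ref{lem:lift} form a base pair.

Now let $r,p,q,m$ be given.
The graph $G-m$ is $2$-edge-connected, so it has a cycle $C$ through $p$.
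This cycle passes through $r$, and therefore contains $q$.
Let $\gamma$ be the unit flow on $E(C)$ with $[\gamma]=(1,1,0)$.

Apply Lemma~\ref{lem:seymour} to $G/V(C)$ and the merged vertex, obtaining $F'$ and $\varphi'$.
No edge of $F'$ has an endpoint on $C$, so $F'$ is even in $G$.
Let $g$ be the sum of $\gamma$ and a unit flow on $F'$.
Then $g$ is a unit flow on $F=F'\cup E(C)$, and $[g]=(1,1,0)$.

Extend $\varphi'$ by giving the value $1$ to each edge outside $C$ with both endpoints on $C$, and then apply the completion step on $C$.
The resulting $\ZZ_3$-flow $\varphi$ is non-zero outside $F$, and in particular on $m$.
After negating $\varphi$ if necessary, we have $\varphi(m)=1$.
Adding a multiple of $\gamma$ changes $\varphi$ only on $C$, and lets us give $\varphi(p)$ any value.
Conservation at $r$ gives $\varphi(q)=\varphi(p)+1$.
\begin{itemize}
\item To obtain $[h]=(0,1,1)$, make $\varphi(p)=0$, and apply Lemma~\ref{lem:lift} with $h(q)=1$.
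Then $h(p)=0$, and so $h(m)=h(q)-h(p)=1$.
\item To obtain $[h]=(-2,-1,1)$, make $\varphi(p)=1$, and apply Lemma~\ref{lem:lift} with $h(p)=-2$.
Then $h(q)\in\{2,-1\}$.
Since $h(m)=h(q)+2$ is at most $2$, we get $h(q)=-1$ and $h(m)=1$.
\end{itemize}
In both cases, $h$ is non-zero outside $F$, so $(g,h)$ is a base pair.
All steps take polynomial time.
\qed

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that every $3$-edge-connected graph has Frank number at most three (Theorem~\ref{thm:main}), which is the best possible bound.
The proof rests on the stronger fact that every pattern at a vertex of degree three can be realized (Theorem~\ref{thm:pattern}).

Our algorithm does not distinguish Frank number two from Frank number three, and we do not know the complexity of doing so.
Nor do we know whether the Petersen graph is the only cyclically $4$-edge-connected cubic graph of Frank number three; see~\cite{GMR} for computational evidence.

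For a $(2k+1)$-edge-connected graph, one may ask how many $k$-edge-connected orientations are needed so that every edge can be flipped in one of them with $k$-edge-connectivity preserved.
No absolute constant suffices.
In a $k$-edge-connected orientation of $K_{2k+2}$, an edge that can be flipped runs from a vertex of out-degree $k+1$ to a vertex of out-degree $k$.
These edges form a bipartite graph, and covering $K_{2k+2}$ by bipartite graphs takes at least $\log_2(2k+2)$ of them.
It would be interesting to know whether $O(\log k)$ orientations are always enough.

\begin{thebibliography}{99}

\bibitem{AMM}
{\sc Assem, A., Mahmoud, M.~A., and Miraftab, B.}
\newblock Nash-Williams' orientation theorems for infinite graphs.
\newblock arXiv:2611.33366, 2026.

\bibitem{BBfive}
{\sc Bar\'at, J., and Bl\'azsik, Z.~L.}
\newblock Improved upper bound on the Frank number of $3$-edge-connected graphs.
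\newblock {\em European J. Combin. 118} (2024).

\bibitem{BBquest}
{\sc Bar\'at, J., and Bl\'azsik, Z.~L.}
\newblock Quest for graphs of Frank number $3$.
\newblock {\em Australas. J. Combin. 88} (2024).

\bibitem{CL}
{\sc Chen, X., and Liu, K.}
\newblock An FPRAS for counting common bases of two matroids.
\newblock arXiv:2610.06724, 2026.

\bibitem{DN}
{\sc DeVos, M., and Nurse, K.}
\newblock A short proof of Seymour's $6$-flow theorem.
\newblock arXiv preprint, 2023.

\bibitem{FPS}
{\sc Fukuda, K., Prodon, A., and Sakuma, T.}
\newblock Notes on acyclic orientations and the shelling lemma.
\newblock {\em Theoret. Comput. Sci. 263} (2001), 9--16.

\bibitem{GMR}
{\sc Goedgebeur, J., M\'a\v{c}ajov\'a, E., and Renders, J.}
\newblock The Frank number and nowhere-zero flows on graphs.
\newblock {\em European J. Combin. 126} (2025).

\bibitem{GZ}
{\sc Greene, C., and Zaslavsky, T.}
\newblock On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs.
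\newblock {\em Trans. Amer. Math. Soc. 280} (1983), 97--126.

\bibitem{HS}
{\sc H\"orsch, F., and Szigeti, Z.}
\newblock Connectivity of orientations of $3$-edge-connected graphs.
\newblock {\em European J. Combin. 94} (2021), 103292.

\bibitem{Ito}
{\sc Ito, T., Iwamasa, Y., Kakimura, N., Kamiyama, N., Kobayashi, Y., Maezawa, S., Nozaki, Y., Okamoto, Y., and Ozeki, K.}
\newblock Monotone edge flips to an orientation of maximum edge-connectivity \`a la Nash-Williams.
\newblock {\em ACM Trans. Algorithms 19} (2023). arXiv:2110.11585.

\bibitem{NW}
{\sc Nash-Williams, C. St. J.~A.}
\newblock On orientations, connectivity and odd-vertex-pairings in finite graphs.
\newblock {\em Canad. J. Math. 12} (1960), 555--567.

\bibitem{Robbins}
{\sc Robbins, H.~E.}
\newblock A theorem on graphs, with an application to a problem of traffic control.
\newblock {\em Amer. Math. Monthly 46} (1939), 281--283.

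\bibitem{Seymour}
{\sc Seymour, P.~D.}
\newblock Nowhere-zero $6$-flows.
\newblock {\em J. Combin. Theory Ser. B 30} (1981), 130--135.

\bibitem{Sharp}
A sharp threshold for reconfiguring $k$-edge-connected orientations by single-edge flips.
\newblock arXiv:2612.12239, 2026.

\bibitem{Tutte}
{\sc Tutte, W.~T.}
\newblock A contribution to the theory of chromatic polynomials.
\newblock {\em Canad. J. Math. 6} (1954), 80--91.

\end{thebibliography}

\end{document}
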